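\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ok}{\otimes_{\Bbbk}}

\begin{document}
\title[$\Bbbk$-split bimodules over arbitrary algebras]
{Characterisation of $\Bbbk$-split bimodules\\ over arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk, Miemietz and Zhang proved that, for finite dimensional algebras $A$ and $B$
over an algebraically closed field $\Bbbk$, a finite dimensional $A$-$B$-bimodule whose
tensor functor takes only projective values is $\Bbbk$-split, that is, a summand of some
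$A\ok K$. Over any field, we determine exactly which algebras $A$, of any dimension, have
this property for all algebras $B$ and all bimodules that are finitely generated over $A$.
Over an algebraically closed field, we show that the property holds for all finitely
generated algebras $A$ and $B$ if and only if the field is uncountable. We also give a
version for rings, and show that the finiteness assumption on the bimodule can be dropped
precisely when $A$ is separable.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Right exact functors with projective values arise in $2$-representation theory, where they
describe the action of the apex of a simple transitive $2$-representation, see \cite{KMMZ}.
Their structure was determined by Mazorchuk, Miemietz and Zhang in \cite[Theorem~1]{MMZ1}.
Let $A$ and $B$ be basic finite dimensional algebras over an algebraically closed field
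$\Bbbk$, and let $Q$ be a finite dimensional $A$-$B$-bimodule. Their theorem says that all
modules $Q\otimes_BM$ are projective if and only if $Q$ is {\em $\Bbbk$-split}, that is, a
summand of $A\ok K$ for some right $B$-module $K$. One of the applications given in
\cite{MMZ1} was extended to all finite dimensional algebras in \cite{MMZ2}. We know of no
later strengthening of the characterisation itself.

Both conditions make sense for arbitrary algebras. The proof in \cite{MMZ1}, however, relies
on the radical of $A$, on vector space duality and on a count of dimensions. In this paper
we find the exact range of validity of the statement. The field and the two algebras are
arbitrary. We only ask that $Q$ is finitely generated over $A$, which means that
$Q\otimes_B{}_-$ preserves finitely generated modules.

Our main result, Theorem~\ref{thm1}, gives a necessary and sufficient condition on $A$ for
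the characterisation to hold for all $B$ and $Q$. Over a perfect field the condition is that
no matrix algebra over $A$ contains an infinite dimensional field or an infinite
``decreasing'' sequence of orthogonal idempotents. If projectivity is tested only on finitely
presented modules, the answer is the same with the word ``decreasing'' deleted. In particular,
the characterisation holds, with $B$ arbitrary, for all non-negatively graded algebras over a
perfect field with finite dimensional degree zero part, and for all noetherian complex
algebras of countable dimension.

If $B$ is finitely generated, then the condition on idempotents can be replaced by a bound on
the dimension of $A$. This leads to Theorem~\ref{thm2}: over an algebraically closed field,
the characterisation holds for {\em all} finitely generated algebras $A$ and $B$ if and only
if the field is uncountable.

To prove these results, we attach to $Q$ an abelian category with a faithful exact functor to
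projective $A$-modules, and show that its objects have finite length. The category is a standard
tool in the model theory of modules, see \cite{Pr}. Our proof of finite length combines
Gabriel's Krull filtration \cite{Ga} with Ringel's simplification \cite{Ri}, and, for
Theorem~\ref{thm2}, with Amitsur's dimension argument \cite{Am}. The use of a chain condition
to produce a module of finite endolength is also known, see \cite{Pr} and \cite{HPS}. The last
step is modelled on the criterion of Auslander and Reiten \cite{AR} for projectivity of a bimodule.

Theorem~\ref{thm1} is stated and proved in Section~\ref{s2}, and Theorem~\ref{thm2} in
Section~\ref{s3}. Section~\ref{s4} contains a version for rings, a description of the
subalgebras for which all induced modules are projective, and the fact that, in the setting of
\cite{MMZ1}, a single test module suffices. In Section~\ref{s5} we examine the finiteness
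assumption on $Q$.

\section{$\Bbbk$-split bimodules for arbitrary algebras}\label{s2}

\subsection{Main Theorem}\label{s2.1}

Let $\Bbbk$ be any field. Rings and algebras are associative and unital, and $\Bbbk$ acts
centrally on bimodules over $\Bbbk$-algebras. We write $A$-Mod and Mod-$A$ for the categories
of all left and all right $A$-modules. An $A$-$B$-bimodule $Q$ is called {\em left finite} if
it is finitely generated as a left $A$-module. Consider the following conditions on $Q$.
\begin{itemize}
\item[(a)] The $A$-module $Q\otimes_BM$ is projective for every $B$-module $M$.
\item[(a$'$)] The $A$-module $Q\otimes_BM$ is projective for every finitely presented
$B$-module $M$.
\item[(b)] The functor $\Hom_A(Q,{}_-)$ turns short exact sequences in $A$-Mod into split
short exact sequences in $B$-Mod.
\item[(c)] The bimodule $Q$ is {\em $\Bbbk$-split}: it is a direct summand of $A\ok K$ for
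some finite dimensional right $B$-module $K$.
\end{itemize}
We let $\Mat_n(A)$ act from the right on the free left module $A^n$. A sequence
$e_1,e_2,\dots$ of idempotents in $\Mat_n(A)$ is called {\em decreasing} if, for each $i$, the
module $A^ne_{i+1}$ is isomorphic to a direct summand of $A^ne_i$. Consider the following
conditions on $A$.
\begin{itemize}
\item[(F)] For each field extension $L$ of $\Bbbk$, every $A\ok L$-module which is finitely
generated and projective over $A$ is projective over $A\ok L$.
\item[(O)] No $\Mat_n(A)$ contains an infinite sequence of non-zero pairwise orthogonal
idempotents.
\item[(D)] No $\Mat_n(A)$ contains an infinite decreasing sequence of non-zero pairwise
orthogonal idempotents.
\end{itemize}
A condition similar to (D) is used for regular rings in \cite[Chapter~6]{Go}.

\begin{theorem}\label{thm1}
Let $A$ be a $\Bbbk$-algebra.
\begin{enumerate}[$($i$)$]
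\item\label{thm1.1} Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent for all
$\Bbbk$-algebras $B$ and all left finite $A$-$B$-bimodules $Q$ if and only if $A$ satisfies
{\rm(F)} and {\rm(D)}.
\item\label{thm1.2} Conditions {\rm(a)}, {\rm(a$'$)}, {\rm(b)} and {\rm(c)} are equivalent for
all $\Bbbk$-algebras $B$ and all left finite $A$-$B$-bimodules $Q$ if and only if $A$ satisfies
{\rm(F)} and {\rm(O)}.
\end{enumerate}
\end{theorem}

\subsection{The conditions on $A$}\label{s2.2}

By a {\em subfield} of an algebra we mean a $\Bbbk$-subalgebra which is a field. Its identity
element may be any non-zero idempotent.

\begin{lemma}\label{lemF}
If $A$ satisfies {\rm(F)}, then all subfields of all $\Mat_n(A)$ are finite dimensional. The
converse holds if $\Bbbk$ is perfect.
\end{lemma}

\begin{proof}
The non-zero modules in (F) are exactly the modules $P=A^ne$, where $L$ is embedded as a
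subfield of $\Mat_n(A)$ with identity $e$. Suppose that $P$ is projective over $A\ok L$. Then
$P$ is a submodule of $A\ok V$ for some $L$-vector space $V$. As $P$ is finitely generated over
$A$, the smallest $\Bbbk$-subspace $V'\subset V$ with $P\subset A\ok V'$ is finite dimensional.
It is spanned by the images of $P$ under the maps $\lambda\otimes 1$, for
$\lambda\in\Hom_\Bbbk(A,\Bbbk)$, so it is a non-zero $L$-subspace. Hence
$\dim_\Bbbk L<\infty$.

Conversely, if $L$ is a finite separable extension, then $P$ is a summand of the projective
$A\ok L$-module $P\ok L$.
\end{proof}

Thus, for algebraically closed $\Bbbk$, condition (F) says that no $\Mat_n(A)$ contains
$\Bbbk(t)$. The elements $(t-\lambda)^{-1}$, for $\lambda\in\Bbbk$, are linearly independent.
This gives Amitsur's observation:
\begin{equation}\label{eqAm}
\text{if $\Bbbk=\overline{\Bbbk}$, then $\Bbbk$ is the only division algebra of dimension
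less than $|\Bbbk|$.}
\end{equation}
Here are some examples. In the first three, $\Bbbk$ is assumed to be perfect.
\begin{itemize}
\item Suppose that $A$ has an ideal $I$ of finite codimension with $\bigcap_mI^m=0$. Then no
non-zero idempotent of $\Mat_n(A)$ vanishes in $\Mat_n(A/I)$, so (F) and (O) hold. This covers
non-negatively graded algebras with finite dimensional degree zero part, such as free algebras
and path algebras of finite quivers. The case $I=0$ recovers \cite[Theorem~1]{MMZ1}.
\item If $\Bbbk$ is algebraically closed and $A$ is left or right noetherian with
$\dim_\Bbbk A<|\Bbbk|$, then (F) and (O) hold. This covers complex Weyl algebras and enveloping
algebras of finite dimensional complex Lie algebras.
\item Commutative algebras satisfy (D), as one sees by comparing ranks at a prime in the support
of $A^ne_{n+1}$. Algebras of $\Bbbk$-valued functions also satisfy (F), by evaluation at a
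point. So $\Bbbk^{\mathbb{N}}$ satisfies (F) and (D), but it does not satisfy (O).
\item A finite inseparable field extension $A$ of $\Bbbk$ violates (F), since $A\ok A$ is not
semi-simple.
\end{itemize}

\subsection{Implications (c)$\Rightarrow$(a)$\Leftrightarrow$(b)}\label{s2.3}

These are formal, and we argue as in \cite{MMZ1}. The module $A\ok K\otimes_BM$ is free, so (c)
implies (a). By adjunction,
\begin{displaymath}
\Hom_A(Q\otimes_BM,{}_-)\cong\Hom_B(M,\Hom_A(Q,{}_-)).
\end{displaymath}
Hence (a) says that the image under $\Hom_A(Q,{}_-)$ of any short exact sequence gives a short
exact sequence after applying $\Hom_B(M,{}_-)$, for every $M$. This follows from (b). Conversely,
it implies (b): take for $M$ first $B$ and then the last term of the image sequence. Of course,
(a) implies (a$'$).

\subsection{The abelian category of a bimodule}\label{s2.4}

In Subsections~\ref{s2.4}--\ref{s2.6}, $A$ and $B$ are arbitrary rings and $Q\neq0$ is a left
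finite bimodule satisfying (a$'$).

We first recall some facts from \cite[Chapter~III]{Ga}. Let $\cT$ be a Serre subcategory of an
abelian category $\mathcal{C}$. The quotient $\mathcal{C}/\cT$ is abelian, has the same objects
as $\mathcal{C}$, and
\begin{equation}\label{eqSerre}
\Hom_{\mathcal{C}/\cT}(X,Y)=\varinjlim\Hom_{\mathcal{C}}(X',Y/Y'),
\end{equation}
where the direct limit is over all $X'\subset X$ and $Y'\subset Y$ with $X/X',Y'\in\cT$. The
quotient functor is exact and annihilates exactly the objects of $\cT$. Subobjects lift from
$\mathcal{C}/\cT$ to $\mathcal{C}$. Taking partial sums or intersections, so do ascending and
descending chains. In particular, noetherian objects remain noetherian in $\mathcal{C}/\cT$.

Let $\cF$ be the category of {\em coherent functors} from Mod-$B$ to abelian groups. These are
the cokernels of morphisms $\Hom_B(Y,{}_-)\to\Hom_B(X,{}_-)$, with $X$ and $Y$ finitely presented.
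The category $\cF$ is essentially small and abelian, with kernels and cokernels computed
pointwise, see \cite{Au} and \cite[Section~10.2]{Pr}. Let $U=\Hom_B(B,{}_-)$ be the forgetful
functor. A morphism $U^m\to U^n$ is right multiplication by a matrix over $B$. Its cokernel is a
{\em tensor functor}, by which we mean a functor ${}_-\otimes_BM$ with $M$ finitely presented.
Morphisms between tensor functors come from module homomorphisms, so their cokernels are again
tensor functors.

Choose finite free presentations of $X$ and $Y$ and lift the homomorphism $X\to Y$ to them. This
shows that each $F\in\cF$ has the form
\begin{equation}\label{eqF}
F\cong\ker(\chi)/\varphi(\ker(\psi)),
\end{equation}
where $\varphi:U^r\to U^n$, $\psi:U^r\to U^s$ and $\chi:U^n\to U^m$.

As $A$ acts on $Q$ by $B$-linear maps, $F\mapsto F(Q)$ is an exact functor from $\cF$ to $A$-Mod.

\begin{lemma}\label{lemproj}
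Every $F\in\cF$ embeds into a tensor functor, and $F(Q)$ is a finitely generated projective
$A$-module.
\end{lemma}

\begin{proof}
In the notation of \eqref{eqF}, the map $x\mapsto(x,0)$ embeds $F$ into the cokernel of
$(\varphi,\psi):U^r\to U^n\oplus U^s$. This proves the first claim. Applying it also to the
cokernel of this embedding, we obtain an exact sequence
\begin{displaymath}
0\to F(Q)\to Q\otimes_BM_0\to Q\otimes_BM_1\to Q\otimes_BM_2\to0
\end{displaymath}
with all $M_i$ finitely presented. The last three terms are finitely generated and projective.
So the sequence splits and the second claim follows.
\end{proof}

Let $\cA$ be the quotient of $\cF$ by the Serre subcategory of all $F$ with $F(Q)=0$. Evaluation
at $Q$ induces an exact functor
\begin{displaymath}
\Phi:\cA\to A\text{-}\mathrm{Mod},\qquad\Phi(U)=Q.
\end{displaymath}
It annihilates no non-zero object and is therefore faithful. By Lemma~\ref{lemproj}, it sends
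short exact sequences to split ones. Thus, if $Z$ is a subquotient of $X$, then $\Phi(Z)$ is
isomorphic to a summand of $\Phi(X)$. By \eqref{eqF}, each object of $\cA$ is a subquotient of
some $U^n$. So, if $U$ is noetherian or has finite length, then the same holds for all objects.

\subsection{Chain conditions}\label{s2.5}

We will use the following construction. Let $Q=Q_0\supset Q_1\supset\dots$ be a chain of direct
summands of the $A$-module $Q$. Write $Q_i=V_i\oplus Q_{i+1}$ and $A^n=Q'\oplus Q$. The projections
\begin{equation}\label{eqidem}
A^n=Q'\oplus V_0\oplus\dots\oplus V_i\oplus Q_{i+1}\longrightarrow V_i
\end{equation}
are pairwise orthogonal idempotents in $\Mat_n(A)$. They remain so if each is composed with a
projection of $V_i$ onto a direct summand.

\begin{lemma}\label{lemO}
If $A$ satisfies {\rm(O)}, then $U$ has finite length in $\cA$.
\end{lemma}

\begin{proof}
The functor $\Phi$ sends strict chains of subobjects of $U$ to strict chains of summands of $Q$.
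By \eqref{eqidem}, there is no infinite strictly descending chain of summands. There is no
ascending one either, since the complements of its terms could be chosen to form a descending
chain.
\end{proof}

\begin{lemma}\label{lemnoeth}
If $Q$ satisfies {\rm(a)}, then $U$ is noetherian in $\cA$.
\end{lemma}

\begin{proof}
Let $0=X_0\subset X_1\subset\dots$ be subobjects of $U$ in $\cF$. We construct finitely presented
modules and homomorphisms $B=M_0\to M_1\to\dots$ such that the induced morphism
$u_i:U\to{}_-\otimes_BM_i$ has kernel $X_i$. Given $M_i$, it suffices to embed the coherent functor
$({}_-\otimes_BM_i)/u_i(X_{i+1})$ into a tensor functor ${}_-\otimes_BM_{i+1}$, using
Lemma~\ref{lemproj}.

Let $M=\varinjlim M_i$ and let $M'$ be the cokernel of $B\to M$. Then
\begin{displaymath}
0\to\bigcup_iX_i(Q)\to Q\to Q\otimes_BM\to Q\otimes_BM'\to0
\end{displaymath}
is exact, and it splits by (a). Hence $\bigcup_iX_i(Q)$ is finitely generated over $A$. So the
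chain $X_i(Q)$ stabilises, which means that the chain $X_i$ stabilises in $\cA$.
\end{proof}

Call an object of an abelian category {\em repetitive} if it has a descending chain of subobjects
in which infinitely many factors are isomorphic to one and the same non-zero object. An object
with a repetitive subquotient is itself repetitive.

\begin{lemma}\label{lemrep}
If $A$ satisfies {\rm(D)}, then $U$ is not repetitive in any Serre quotient of $\cA$.
\end{lemma}

\begin{proof}
Suppose that $U$ is repetitive in $\cA/\cT$, and lift the chain to a chain
$U=X_0\supset X_1\supset\dots$ in $\cA$. Let $Y_1,Y_2,\dots$ be an infinite subsequence of its
factors which become isomorphic to a fixed object $Z\neq0$ in $\cA/\cT$.

We construct subquotients $Z_j$ of $Y_j$ which are isomorphic to $Z$ in $\cA/\cT$. Put $Z_1=Y_1$.
Given $Z_j$, represent an isomorphism $Z_j\to Y_{j+1}$ of $\cA/\cT$ by a morphism of $\cA$ from a
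subobject of $Z_j$ to a quotient of $Y_{j+1}$, and let $Z_{j+1}$ be its image. Then $Z_{j+1}$ is a
subquotient of both $Y_{j+1}$ and $Z_j$.

Each $\Phi(Z_j)$ is non-zero and isomorphic to a summand of $\Phi(Y_j)$. Applying \eqref{eqidem} to
the chain $\Phi(X_i)$ gives pairwise orthogonal idempotents $e_j$ with $A^ne_j\cong\Phi(Z_j)$. They
form a decreasing sequence, contrary to (D).
\end{proof}

\subsection{Finite length}\label{s2.6}

Assume (a), so that all objects of $\cA$ are noetherian. Following \cite[Chapter~IV]{Ga}, define
Serre subcategories $\cA_\beta$, indexed by ordinals, as follows:
\begin{itemize}
\item $\cA_0=0$;
\item $\cA_{\beta+1}$ consists of all objects which have finite length in $\cA/\cA_\beta$;
\item $\cA_\beta=\bigcup_{\gamma<\beta}\cA_\gamma$ if $\beta$ is a limit ordinal.
\end{itemize}
A non-zero noetherian object has a simple quotient, so $\cA_\beta\neq\cA_{\beta+1}$ whenever
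$\cA_\beta\neq\cA$. As $\cA$ is essentially small, there is a unique ordinal $\alpha$ such that
\begin{equation}\label{eqalpha}
U\in\cA_{\alpha+1}\quad\text{and}\quad U\notin\cA_\alpha.
\end{equation}
The object $U$ has finite length in $\cA$ exactly when $\alpha=0$.

We will use the following theorem of Ringel, see \cite[Subsection~1.2]{Ri}. Let $C_1,\dots,C_r$ be
objects of an abelian category such that each $\End(C_i)$ is a division ring and $\Hom(C_i,C_j)=0$
for $i\neq j$. Then the objects having a finite filtration with factors among the $C_i$ form a full
subcategory which is closed under kernels, cokernels and extensions.

\begin{proposition}\label{propD}
If $Q$ satisfies {\rm(a)} and $A$ satisfies {\rm(D)}, then $U$ has finite length in $\cA$.
\end{proposition}

\begin{proof}
We first show that $\cA_\alpha$ is generated, as a Serre subcategory, by one object.

Lift a composition series of $U$ in $\cA/\cA_\alpha$ to a finite filtration of $U$ in $\cA$, with
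factors $Z_1,\dots,Z_m$. Choose among them representatives of the isomorphism classes in
$\cA/\cA_\alpha$. Factor out from each representative its largest subobject lying in $\cA_\alpha$,
which exists as all objects are noetherian. This gives subquotients $C_1,\dots,C_r$ of $U$ which
are simple and pairwise non-isomorphic in $\cA/\cA_\alpha$, and which have no non-zero subobjects
in $\cA_\alpha$.

Each $Z_j$ is isomorphic in $\cA/\cA_\alpha$ to some $C_i$. By \eqref{eqSerre}, there are a subobject
$Z_j'\subset Z_j$ and a morphism $g_j:Z_j'\to C_i$ in $\cA$ such that $Z_j/Z_j'$, $\ker(g_j)$ and
$\mathrm{coker}(g_j)$ lie in $\cA_\alpha$. Let $T$ be the direct sum of these $3m$ objects and let
$\cT\subset\cA_\alpha$ be the Serre subcategory generated by $T$. In $\cA/\cT$, the object $U$ has a
finite filtration with factors among the $C_i$.

Let $f:C_i\to C_j$ be a non-zero morphism in $\cA/\cT$. It is represented by a non-zero morphism
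$g:C'\to C_j$ in $\cA$, where $C_i/C'\in\cT$. The image of $g$ does not lie in $\cA_\alpha$. Hence,
in $\cA/\cA_\alpha$, the morphism $g$ is a non-zero morphism between simple objects, and so is an
isomorphism. It follows that $i=j$ and $\ker(g)\in\cA_\alpha$, whence $\ker(g)=0$. Thus $f$ is a
monomorphism $C_i\to C_i$. All factors of the chain
\begin{displaymath}
C_i\supset f(C_i)\supset f^2(C_i)\supset\dots
\end{displaymath}
in $\cA/\cT$ are isomorphic to $\mathrm{coker}(f)$. By Lemma~\ref{lemrep}, this cokernel is zero,
so $f$ is invertible.

Therefore Ringel's theorem applies to $C_1,\dots,C_r$ in $\cA/\cT$. The subcategory of objects
filtered by the $C_i$ contains $U$. By \eqref{eqF}, it then contains every object of $\cA/\cT$. No
$C_i$ vanishes in $\cA/\cA_\alpha$, so such a filtration of an object of $\cA_\alpha$ has no factors
at all. This proves that $\cA_\alpha=\cT$.

If $\alpha$ were a limit ordinal, then $T\in\cA_\beta$ for some $\beta<\alpha$. This would give
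$\cA_\beta=\cA_\alpha$, which is impossible. Suppose that $\alpha=\beta+1$. Every simple object of
$\cA/\cA_\beta$ lies in $\cA_\alpha=\cT$ and is thus a composition factor of $T$, which has finite
length in $\cA/\cA_\beta$. So $\cA/\cA_\beta$ has only finitely many simple objects, up to
isomorphism. On the other hand, $U$ is noetherian and of infinite length in $\cA/\cA_\beta$. Passing
repeatedly to maximal subobjects gives an infinite descending chain with simple factors. Hence $U$
is repetitive in $\cA/\cA_\beta$, contrary to Lemma~\ref{lemrep}. We conclude that $\alpha=0$.
\end{proof}

\subsection{Implications (a)$\Rightarrow$(c) and (a$'$)$\Rightarrow$(c)}\label{s2.7}

We return to $\Bbbk$-algebras, so that $\cF$, $\cA$ and $\Phi$ are $\Bbbk$-linear. We need a theorem
of Gabber, see \cite[2.14--2.17]{De}. Let $\mathcal{C}$ be a $\Bbbk$-linear abelian category with
finite dimensional morphism spaces. Assume that there is an object $X$ of finite length such that
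every object is a subquotient of some $X^n$. Then $\mathcal{C}$ is equivalent to the category
$\Lambda$-mod of finite dimensional modules over a finite dimensional algebra $\Lambda$. By induction
on length, the assumption on morphism spaces need only be checked for simple objects.

\begin{proposition}\label{propsplit}
Let $Q\neq0$ be left finite and satisfy {\rm(a$'$)}. If $A$ satisfies {\rm(F)} and $U$ has finite
length in $\cA$, then $Q$ is $\Bbbk$-split. If, moreover, $\Bbbk$ is algebraically closed, then
$Q\cong\bigoplus_{i=1}^rP_i\ok K_i$, where the $P_i$ are finitely generated projective $A$-modules
and the $K_i$ are finite dimensional right $B$-modules.
\end{proposition}

\begin{proof}
Let $S\in\cA$ be simple. The division algebra $\End(S)$ embeds into $\End_A(\Phi(S))$, so its
subfields are finite dimensional by Lemma~\ref{lemF}. A division algebra with a finite dimensional
maximal subfield is finite dimensional, see \cite[Theorem~15.8]{La}. By Gabber's theorem, we may
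identify $\cA$ with $\Lambda$-mod, where $\Lambda$ is finite dimensional and basic.

Being exact, $\Phi$ is isomorphic to $W\otimes_\Lambda{}_-$ for the $A$-$\Lambda$-bimodule
$W=\Phi(\Lambda)$. The object $U$, with its right action of $B$, is a finite dimensional
$\Lambda$-$B$-bimodule $K$. We obtain an isomorphism of $A$-$B$-bimodules
\begin{equation}\label{eqW}
Q\cong W\otimes_\Lambda K.
\end{equation}

Let $J$ be the radical of $\Lambda$ and write $\Lambda/J=D_1\times\dots\times D_r$, where $D_i$ is a
division algebra with centre $L_i$. Then $W/WJ=\bigoplus_iP_i$, where $P_i=\Phi(D_i)$ is an
$A$-$D_i$-bimodule which is finitely generated and projective over $A$. By (F), it is projective
over $A\ok L_i$. As $D_i$ is a separable $L_i$-algebra, $P_i$ is a summand of the induced bimodule
$P_i\otimes_{L_i}D_i$. Consequently, $W/WJ$ is a finitely generated projective module over
$A\ok(\Lambda/J)^{\mathrm{op}}$.

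The ideal $A\ok J$ of $A\ok\Lambda^{\mathrm{op}}$ is nilpotent. Lifting idempotents, we find a
finitely generated projective $A\ok\Lambda^{\mathrm{op}}$-module $\hat W$ and a homomorphism
$\hat W\to W$ which induces an isomorphism $\hat W/\hat WJ\cong W/WJ$. This homomorphism is
surjective, as $J$ is nilpotent. Exactness of $\Phi$ gives $\mathrm{Tor}_1^\Lambda(W,\Lambda/J)=0$,
so its kernel $N$ satisfies $N=NJ$ and is zero. Thus $W$ is a summand of some $(A\ok\Lambda)^m$. By
\eqref{eqW}, $Q$ is a summand of $A\ok K^m$.

If $\Bbbk$ is algebraically closed, then $D_i=\Bbbk$ for all $i$. We may then take
$\hat W=\bigoplus_iP_i\ok f_i\Lambda$, where $f_i\in\Lambda$ is an idempotent lifting the identity of
$D_i$. Now \eqref{eqW} gives $Q\cong\bigoplus_iP_i\ok f_iK$.
\end{proof}

Propositions~\ref{propD} and~\ref{propsplit} show that (a) implies (c) under (F) and (D).
Lemma~\ref{lemO} and Proposition~\ref{propsplit} show that (a$'$) implies (c) under (F) and (O).
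With Subsection~\ref{s2.3}, this proves sufficiency in both parts of Theorem~\ref{thm1}.

\subsection{Necessity of (F) and (O)}\label{s2.8}

Let $L$ be a field extension of $\Bbbk$ and $Q$ an $A\ok L$-module which is finitely generated and
projective over $A$. As an $A$-$L$-bimodule, $Q$ satisfies (a), since all $L$-modules are free. If it
satisfies (c), then it is a summand of a free $A\ok L$-module. So (F) is necessary in both parts of
Theorem~\ref{thm1}.

For the other two conditions, note that
\begin{equation}\label{eqann}
\text{if $Q$ satisfies (c), then its annihilator in $B$ has finite codimension.}
\end{equation}
Let $e_1,e_2,\dots$ be non-zero pairwise orthogonal idempotents in $\Mat_n(A)$. Let $B$ be the span of
$1$ and all $e_i$, and let $Q=A^n$. The algebra $B$ is a directed union of semi-simple subalgebras, so
every finitely presented $B$-module is projective. Hence $Q$ satisfies (a$'$). By \eqref{eqann}, it
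does not satisfy (c). So (O) is necessary in Theorem~\ref{thm1}\eqref{thm1.2}.

\subsection{Necessity of (D)}\label{s2.9}

Now assume, in addition, that the sequence $e_1,e_2,\dots$ is decreasing, and put $P=A^n$. Then there
are a chain $R=R_1\supset R_2\supset\dots$ of direct summands of $R=Pe_1$ and isomorphisms
$\theta_i:Pe_i\to R_i$.

Let $B$ be the algebra with basis $\varepsilon_0,\varepsilon_1,v_1,v_2,\dots$, where $\varepsilon_0$
and $\varepsilon_1$ are orthogonal idempotents with sum $1$ and $v_i=\varepsilon_0v_i\varepsilon_1$.
Define a left finite bimodule $Q=P\oplus R$ by
\begin{displaymath}
Q\varepsilon_0=P,\qquad Q\varepsilon_1=R,\qquad pv_i=\theta_i(pe_i)\quad\text{for }p\in P.
\end{displaymath}
We have $Pe_jv_j=R_j\neq0$, and $Pe_jv_i=0$ for $i\neq j$. So the $v_i$ act by linearly independent
operators, and $Q$ does not satisfy (c), by \eqref{eqann}.

We claim that $Q$ satisfies (a). Let $M$ be a $B$-module and put $M_j=\varepsilon_jM$. Then
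$Q\otimes_BM$ is the quotient of $(P\ok M_0)\oplus(R\ok M_1)$ by the relations
$p\otimes v_im=pv_i\otimes m$, for $p\in P$ and $m\in M_1$. Let $N$ be the kernel of the linear map
\begin{displaymath}
v:\bigoplus_{i\geq1}M_1\to M_0,\qquad(m_i)_i\mapsto\sum_iv_im_i.
\end{displaymath}
Using the relations to eliminate $P\ok\mathrm{im}(v)$, we obtain
\begin{displaymath}
Q\otimes_BM\cong\big(P\ok\mathrm{coker}(v)\big)\oplus\big((R\ok M_1)/Y\big),
\end{displaymath}
where $Y$ is spanned by the elements $\sum_ipv_i\otimes m_i$ with $p\in P$ and $(m_i)_i\in N$. Let
$N_j\subset M_1$ be the projection of $N$ to the $j$-th coordinate. Clearly
$Y\subset\sum_jR_j\ok N_j$, and taking $p\in Pe_j$ shows that equality holds.

Choose a complement $H_j\subset N_j$ to $N_1+\dots+N_{j-1}$ in $N_1+\dots+N_j$, and a complement $H$
to $\bigoplus_jH_j$ in $M_1$. Since the $R_j$ form a descending chain, $Y=\bigoplus_jR_j\ok H_j$.
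Therefore
\begin{displaymath}
(R\ok M_1)/Y\cong(R\ok H)\oplus\bigoplus_j(R/R_j)\ok H_j,
\end{displaymath}
which is projective. This proves the claim. So (D) is necessary in
Theorem~\ref{thm1}\eqref{thm1.1}, and Theorem~\ref{thm1} is proved.

\section{Application: finitely generated algebras}\label{s3}

\subsection{Main result of this section}\label{s3.1}

Finitely generated algebras need not satisfy (D). For example, in
$A=\Bbbk\langle x,y\rangle/(xy-1)$ the idempotents $e_i=y^{i-1}(1-yx)x^{i-1}$ are non-zero and
orthogonal, and the modules $Ae_i$ are all isomorphic. However, the algebra $B$ of
Subsection~\ref{s2.9} is not finitely generated, and this turns out to be essential.

\begin{theorem}\label{thm2}
Let $\Bbbk$ be algebraically closed.
\begin{enumerate}[$($i$)$]
\item\label{thm2.1} If $\dim_\Bbbk A<|\Bbbk|$ and $B$ is a finitely generated algebra, then {\rm(a)},
{\rm(b)} and {\rm(c)} are equivalent for every left finite $A$-$B$-bimodule.
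\item\label{thm2.2} Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent for all finitely
generated $\Bbbk$-algebras $A$ and $B$ and all left finite $A$-$B$-bimodules if and only if $\Bbbk$ is
uncountable.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm2}\eqref{thm2.1}}\label{s3.2}

Let $Q\neq0$ be left finite and satisfy (a), and let $\alpha$ be as in \eqref{eqalpha}. By
\eqref{eqAm} and Lemma~\ref{lemF}, the algebra $A$ satisfies (F). In view of
Proposition~\ref{propsplit}, it suffices to show that $\alpha=0$.

Put $\mathcal{C}=\cA/\cA_\alpha$. As $\Phi$ is faithful, \eqref{eqSerre} gives an embedding
\begin{displaymath}
\Hom_{\mathcal{C}}(X,Y)\hookrightarrow\varinjlim\Hom_A\big(\Phi(X'),\Phi(Y/Y')\big).
\end{displaymath}
The maps $\Phi(X')\to\Phi(X)$ and $\Phi(Y)\to\Phi(Y/Y')$ split. Hence $\Hom_A(\Phi(X),\Phi(Y))$ maps
onto each term of this direct system, and so onto its limit. The space $\Hom_A(\Phi(X),\Phi(Y))$ embeds
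into a finite direct sum of copies of $A$. It follows that all morphism spaces of $\mathcal{C}$ have
dimension less than $|\Bbbk|$. By \eqref{eqAm}, each simple object of $\mathcal{C}$ has endomorphism
algebra $\Bbbk$. As $U$ has finite length in $\mathcal{C}$, Gabber's theorem provides a faithful exact
$\Bbbk$-linear functor from $\mathcal{C}$ to finite dimensional vector spaces.

Let $\Psi$ be the composite of this functor with the quotient functors $\cF\to\cA\to\mathcal{C}$. Then
$G=\Psi(U)$ is a non-zero finite dimensional right $B$-module. By exactness of $\Psi$ and \eqref{eqF},
we have $\Psi(F)\cong F(G)$ for every $F\in\cF$. Thus
\begin{equation}\label{eqG}
F(G)=0\quad\text{whenever the image of $F$ in $\cA$ lies in $\cA_\alpha$.}
\end{equation}
The module $G$ is finitely presented: take a basis as generators, and the action of a finite generating
set of $B$ on this basis as relations. So the functor $H=\Hom_B(G,{}_-)$ is coherent. As $H(G)\neq0$,
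it is non-zero in $\cA$ by \eqref{eqG}. By Lemma~\ref{lemnoeth}, there is a subobject $H'\subset H$ in
$\cF$ such that $H/H'$ is simple in $\cA$.

Suppose that $\alpha\geq1$. Then $H/H'$ lies in $\cA_\alpha$, so $H'(G)=H(G)$ by \eqref{eqG}. In
particular, $H'(G)$ contains the identity of $G$. The Yoneda Lemma now gives $H'=H$, a contradiction.
Hence $\alpha=0$.

\subsection{Proof of Theorem~\ref{thm2}\eqref{thm2.2}}\label{s3.3}

Finitely generated algebras have at most countable dimension, so part~\eqref{thm2.1} applies if $\Bbbk$
is uncountable.

Let $\Bbbk$ be countable and let $l_1,l_2,\dots$ be a basis of $L=\Bbbk(t)$. We use the classical way of
embedding an algebra of countable dimension into a finitely generated one. On $L\oplus L\oplus\dots$,
consider the left shift $x$, the right shift $y$ and the diagonal operator
$d=\mathrm{diag}(l_1,l_2,\dots)$. Let $A$ be the $\Bbbk$-algebra which they generate. The idempotent
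$e=1-yx$ is the projection onto the first coordinate, and $x^{i-1}dy^{i-1}e=l_ie$. So $eAe$ contains $L$
and $Q=Ae$ is a left finite $A$-$L$-bimodule.

Restrict the right action to $B=\Bbbk[t]$. For each $B$-module $M$, the module
$Q\otimes_BM\cong Ae\otimes_L(L\otimes_BM)$ is a direct sum of copies of $Ae$. So (a) holds. As $B$ acts
faithfully, (c) fails by \eqref{eqann}. This proves Theorem~\ref{thm2}.

We do not know whether (a) can be weakened to (a$'$) in Theorem~\ref{thm2}. Taking $Q=A=B$, this would
imply that every finitely generated von Neumann regular complex algebra is finite dimensional.

\section{Application: rings, subalgebras and test modules}\label{s4}

\subsection{Arbitrary rings}\label{s4.1}

Without (F), and even without a ground field, there is still a complete description. Let $E=\End_B(Q)$ be
the endomorphism ring of the right module $Q$. Each left $E$-module is an $A$-module via $A\to E$.

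\begin{theorem}\label{thm3}
Let $A$ be a ring satisfying {\rm(D)}, let $B$ be any ring and let $Q$ be a left finite
$A$-$B$-bimodule. Then $Q$ satisfies {\rm(a)} if and only if the $E$-module $Q$ has finite length and all
its composition factors are projective over $A$. If $A$ satisfies {\rm(O)}, these conditions are also
equivalent to {\rm(a$'$)}.
\end{theorem}

\begin{proof}
The subgroups $X(Q)\subset Q$, for subobjects $X\subset U$ in $\cF$, are known as subgroups of finite
definition. If they satisfy both chain conditions, then $Q$ has finite length over $E$ and they are
exactly its $E$-submodules, see \cite[Proposition~4.1]{CB}. Under (a) and (D), or under (a$'$) and (O),
both chain conditions hold, by Proposition~\ref{propD} and Lemma~\ref{lemO}, respectively. The composition
factors are then values of $\Phi$ and hence projective.

Conversely, assume the condition on the $E$-module $Q$. For any $M$, the $E$-module $Q\otimes_BM$ is a
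quotient of a direct sum of copies of $Q$. So it has a continuous well-ordered ascending filtration whose
factors are composition factors of $Q$. These are projective over $A$. Hence, as an $A$-module,
$Q\otimes_BM$ is their direct sum, and (a) holds.
\end{proof}

\subsection{Induction from a subalgebra}\label{s4.2}

\begin{corollary}
Let $\Bbbk$ be algebraically closed and $B$ a unital subalgebra of $A$. Assume either that $A$ satisfies
{\rm(F)} and {\rm(D)}, or that $\dim_\Bbbk A<|\Bbbk|$ and $B$ is finitely generated. Then all induced
modules $A\otimes_BM$ are projective if and only if $B$ lies in a finite dimensional semi-simple subalgebra
of $A$.
\end{corollary}

\begin{proof}
If $B\subset S\subset A$ with $S$ semi-simple, then $A\otimes_BM\cong A\otimes_S(S\otimes_BM)$ is
projective. Conversely, let the $A$-$B$-bimodule $A$ satisfy (a). By Proposition~\ref{propD} or
Subsection~\ref{s3.2}, Proposition~\ref{propsplit} applies and gives $A\cong\bigoplus_iP_i\ok K_i$. So the
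right action of $B$ factors through a right action of $S=\prod_i\End_\Bbbk(K_i)^{\mathrm{op}}$ by
$A$-linear maps. Such an action is given by an algebra homomorphism $S\to A$, whose image is semi-simple
and contains $B$.
\end{proof}

\subsection{A single test module}\label{s4.3}

In the setting of \cite{MMZ1}, condition (a) can be checked on one explicit module. We write
$*=\Hom_\Bbbk({}_-,\Bbbk)$.

\begin{proposition}
Let $A$ be a finite dimensional algebra with radical $R$ which satisfies {\rm(F)}, and let $B$ be any
algebra. A finite dimensional $A$-$B$-bimodule $Q$ is $\Bbbk$-split if and only if the $A$-module
$Q\otimes_B(Q/RQ)^*$ is projective.
\end{proposition}

\begin{proof}
Put $\overline{Q}=Q/RQ$ and assume that $Q\otimes_B\overline{Q}^*$ is projective. Let $N'\subset N$ be
finite dimensional right $A$-modules. The inclusion remains injective after tensoring with
$Q\otimes_B\overline{Q}^*$. Dualising, we find that
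\begin{displaymath}
\Hom_B(N\otimes_AQ,\overline{Q})\to\Hom_B(N'\otimes_AQ,\overline{Q})
\end{displaymath}
is surjective. Hence $N'\otimes_AQ\to N\otimes_AQ$ is a split monomorphism of right $B$-modules whenever
$N'\otimes_AQ$ lies in the additive closure $\mathrm{add}(\overline{Q})$. This is the case if $N'$ is
simple. By induction on length, $N\otimes_AQ\in\mathrm{add}(\overline{Q})$ for all $N$.

In particular, $R\otimes_AQ\to Q$ is a split monomorphism. So $\mathrm{Tor}_1^A(A/R,Q\otimes_BM)=0$ for
every $M$, which implies (a$'$). By Theorem~\ref{thm1}\eqref{thm1.2}, $Q$ is $\Bbbk$-split. The converse
follows from Subsection~\ref{s2.3}.
\end{proof}

\section{Bimodules which are not left finite}\label{s5}

\subsection{Arbitrary bimodules}\label{s5.1}

If $Q$ is not left finite, one has to allow $K$ in (c) to be infinite dimensional. The range of validity
can again be determined exactly.

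\begin{proposition}
For a $\Bbbk$-algebra $A$, the following conditions are equivalent.
\begin{enumerate}[$($i$)$]
\item\label{sep.1} For every algebra $B$, every $A$-$B$-bimodule satisfying {\rm(a)} is a summand of
$A\ok K$ for some right $B$-module $K$.
\item\label{sep.2} The algebra $A$ is separable.
\end{enumerate}
\end{proposition}

\begin{proof}
A bimodule $Q$ is a summand of some $A\ok K$ if and only if the multiplication map $A\ok Q\to Q$ has a
bimodule section. If $A$ is separable, such a section always exists. Conversely, assume \eqref{sep.1}. It
suffices to show that $A$ is semi-simple. Indeed, the $A$-$A$-bimodule $A$ then satisfies (a), so
$A\ok A\to A$ has a bimodule section.

Let $N$ be an $A$-module, written as the cokernel of a map $f:P\to P'$ of free modules. Choose an
uncountable set $\Omega$ with $|\Omega|>|P|$. Let $B$ be the algebra of functions $b:\Omega\to\Bbbk$ which
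take a constant value $b(\infty)$ outside a finite set, and let $I$ be the ideal given by $b(\infty)=0$. Put
\begin{displaymath}
Q=\{(p,(x_\omega))\in P\times(P')^\Omega\,:\,x_\omega=f(p)\text{ for all but finitely many }\omega\},
\end{displaymath}
where $b$ acts on $p$ by $b(\infty)$ and on $x_\omega$ by $b(\omega)$. There is an exact sequence of bimodules
\begin{displaymath}
0\to P'\ok I\to Q\to P\ok(B/I)\to0.
\end{displaymath}
As $B$ is von Neumann regular, every $B$-module $M$ is flat. So $Q\otimes_BM$ is an extension of free
$A$-modules, and (a) holds.

Let $s:Q\to A\ok Q$ be a bimodule section. Reducing modulo $I$, and modulo the ideal of functions vanishing at
$\omega$, gives $A$-linear sections $s_\infty:P\to A\ok P$ and $s_\omega:P'\to A\ok P'$. Each value of $s$ is
a finite sum of tensors. Hence, for each $p\in P$, we have $s_\omega(f(p))=(1\otimes f)(s_\infty(p))$ for all
but finitely many $\omega$. By the choice of $\Omega$, there is one $\omega$ for which this holds for all $p$.
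This $s_\omega$ induces a section of $A\ok N\to N$, so $N$ is projective.
\end{proof}

\subsection{Finitely presented bimodules}\label{s5.2}

In Theorems~\ref{thm1} and~\ref{thm2}, left finiteness also cannot be replaced by finite presentation as a
bimodule. Let $A=B$ be the first complex Weyl algebra. It is finitely generated and satisfies (F) and (O). It
is hereditary, see \cite{Rh}, while its projective dimension as a bimodule is $2$, see \cite{Sr}.

Let $Q$ be the kernel of the multiplication map $A\otimes_{\mathbb{C}}A\to A$. It is a finitely presented
bimodule, as $A\otimes_{\mathbb{C}}A^{\mathrm{op}}$ is the second Weyl algebra, which is noetherian. The
multiplication map splits over $A$ on the right. So $Q$ is projective as a right module, and $Q\otimes_AM$
embeds into the free module $A\otimes_{\mathbb{C}}M$, for every $M$. As $A$ is hereditary, $Q$ satisfies (a).

If $Q$ were a summand of some $A\otimes_{\mathbb{C}}K$, then it would be a summand of the projective bimodule
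$A\otimes_{\mathbb{C}}Q$. The bimodule $A$ would then have projective dimension at most $1$, a contradiction.

\end{document}
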